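\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Sobolev regularity of SRB measures]{A short proof of the Sobolev regularity of SRB measures for solenoidal attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Bocker and Bortolotti on the maps $T(x,y)=(Ex,Cy+f(x))$ of $\T^u\times\R^d$, with $E$ linear expanding and $C$ linear contracting. If $|\det E||\det C|\|C^{-1}\|^{-2s}>1$ and $0\le s<r-(\frac{u+d}{2}+1)$, then for an open and dense set of $f\in C^r(\T^u,\R^d)$ the SRB measure of $T$ has a density in $H^s$. We estimate the Fourier transform of the measure directly, by integration by parts and Parseval's identity, and we prove the required generic transversality by a volume count. Two further hypotheses of the original theorem, the inequality $u\ge d$ and an upper bound for $\|C\|$ in terms of $E$, are not needed.
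\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic attractor of a non-invertible map can carry an absolutely continuous SRB measure in spite of its negative Lyapunov exponents. Tsujii \cite{T01} proved that this is typical for a class of area expanding skew products of the cylinder, the reason being that most unstable manifolds cross each other transversally. Avila, Gou\"ezel and Tsujii \cite{AGT} showed that the density then has Sobolev regularity. Bocker and Bortolotti extended the first result to higher dimensions in \cite{BB18} and the second in \cite{BB}; see also their work with Castro \cite{BBC}. The purpose of this paper is to give an elementary proof of the main theorem of \cite{BB}.

Fix integers $u,d\ge1$ and $r\ge2$. We study the map $T=T(E,C,f)$ of $\T^u\times\R^d$ defined by
\begin{equation}
T(x,y)=(Ex,\,Cy+f(x)).
\end{equation}
Here $E$ is an integer $u\times u$ matrix with $\|E^{-1}\|<1$, $C$ is an invertible $d\times d$ matrix with $\|C\|<1$, and $f\in C^r(\T^u,\R^d)$. The attractor is $\Lambda=\bigcap_{n\ge0}T^n(\T^u\times B)$, for a large closed ball $B$ centred at $0$. The SRB measure $\mu_T$ is the probability according to which Lebesgue almost every orbit equidistributes. Put
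\[
N=|\det E|,\qquad \gamma_s=N\,|\det C|\,\|C^{-1}\|^{-2s}.
\]

\begin{maintheorem}\label{thm.A}
Suppose that $0\le s<r-(\frac{u+d}{2}+1)$ and $\gamma_s>1$. Then, for all $f$ in an open and dense subset of $C^r(\T^u,\R^d)$, the measure $\mu_T$ is absolutely continuous with density in $H^s(\T^u\times\R^d)$.
\end{maintheorem}

Theorem A of \cite{BB} is this statement under the additional hypotheses
\begin{equation}\label{eq.extra}
u\ge d\qquad\text{and}\qquad \|C\|<\|E^{-1}\|^{-1}N^{-1/(u-d+1)}.
\end{equation}
These are real restrictions. For instance, when $u=d\ge2$ they give $N|\det C|<N^{2-d}\le1$, so no volume expanding map satisfies them. The two consequences drawn in \cite{BB} also hold without \eqref{eq.extra}.

\begin{maincorollary}\label{cor.B}
If $r>\frac{u+d}{2}+1$ and $N|\det C|>1$, the conclusion of Theorem \ref{thm.A} holds for some $s>0$.
\end{maincorollary}

\begin{maincorollary}\label{cor.C}
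If $s>\frac{u+d}{2}$ in Theorem \ref{thm.A}, then for the same functions $f$ the density is $C^j$ for all integers $0\le j<s-\frac{u+d}{2}$, and $\Lambda$ has non-empty interior.
\end{maincorollary}

The proofs in \cite{AGT,BB} combine Lasota--Yorke inequalities for the transfer operator in two norms: a Sobolev norm, and an anisotropic norm of the type introduced in \cite{GL}. The genericity of transversality is a separate argument, which \cite{BB} takes from \cite{BB18}. The closest recent work is by Galli, Passaglia and Ulliana \cite{GPU}, who treat $u=1$ and arbitrary $d$. They replace pairwise transversality by a count of inverse branches for each covector, and they obtain regularity along the fibres before regularity in all variables. Our proof shares both features. Theirs, too, goes through anisotropic spaces and a Lasota--Yorke inequality.

Two things shorten the argument here. First, we work with $\mu_T$ itself, for which there is an explicit formula, instead of with the transfer operator on a space of functions. The error terms that the anisotropic norm was built to control become ordinary non-stationary oscillatory integrals. What remains is one inequality between $L^2$ norms on the torus (Proposition \ref{prop.main}). The exponent $s$ does not appear in it, so no calculus of fractional Sobolev norms is needed. Second, we count only \emph{exact} tangencies. Genericity then reduces to excluding solutions of an overdetermined system of equations. This can be done locally, so we need neither Markov partitions, nor a family of perturbations that works everywhere at once, nor a combinatorial analysis of exponentially many near tangencies.

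Several ideas come from earlier work. Splitting into inverse branches and applying the Cauchy--Schwarz inequality to the few that are not negligible is the mechanism of \cite{AGT}. Counting branches for each covector also underlies Faure's partial captivity condition \cite{F}. The passage from near tangencies to exact ones by compactness is used by Shen \cite{S} for the condition of \cite{T01}. The Fourier transforms of the fibre measures appear in the work of Leclerc and Ren \cite{LR} on Fourier decay. Section \ref{sec.gen} is a reduced form of Tsujii's parameter exclusion \cite{T01,T08,NTW}, including the loss of a linear factor at periodic points. No result of these papers is assumed. We do not address the spectral gap of the transfer operator, which is the subject of \cite[Theorem D]{BB}.

Section \ref{sec.def} describes $\mu_T$ and splits Theorem \ref{thm.A} into a criterion for regularity (Theorem \ref{thm.1}) and a genericity statement (Theorem \ref{thm.2}). The Main Inequality is stated in Section \ref{sec.fourier} and proved in Section \ref{sec.main}. Section \ref{sec.thm1} deduces Theorem \ref{thm.1}. Section \ref{sec.gen} proves Theorem \ref{thm.2} and the results above.

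\section{Definitions and statements}\label{sec.def}

Frequencies $\omega=(\xi,\eta)\in\R^u\times\R^d$ are row vectors, so matrices act on them from the right. We write $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$ and $e(t)=e^{-2\pi it}$. The letter $K$ denotes constants that may change from line to line.

\subsection{Backward orbits and the SRB measure}

Consider the compact space
\[
\Sigma=\{\bx=(x_0,x_1,\dots):\ x_n\in\T^u,\ Ex_{n+1}=x_n\}.
\]
Let $m_x$ be the law of the backward orbit that starts at $x_0=x$ and chooses at each step one of the $N$ preimages uniformly at random. Let $m=\int m_x\,dx$. Under $m$ every $x_n$ is uniformly distributed on $\T^u$, and this characterizes $m$, because $x_n$ determines $x_0,\dots,x_{n-1}$. Given $x_n=z$, the sequence $(x_n,x_{n+1},\dots)$ has law $m_z$. Define
\[
S(\bx)=\sum_{n\ge1}C^{n-1}f(x_n),\qquad \pi(\bx)=(x_0,S(\bx)).
\]
Then $\pi(\bx)=\lim_n T^n(x_n,0)\in\Lambda$, and we have the well-known formula
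\begin{equation}
\mu_T=\pi_*m.
\end{equation}
Indeed, $\sigma(\bx)=(Ex_0,x_0,x_1,\dots)$ is the natural extension of the ergodic map $E$, and $T\circ\pi=\pi\circ\sigma$. So $\pi_*m$ is invariant and ergodic. It projects to Lebesgue measure on $\T^u$, so almost every fibre $\{x\}\times\R^d$ contains a point whose orbit equidistributes according to $\pi_*m$. Since $T$ contracts fibres, all points of such a fibre have this property.

For $v\in\R^u$ put $\bx+v=(x_n+E^{-n}v)_{n\ge0}$, and for a function $F$ on $\Sigma$ put $\partial_jF(\bx)=\frac{\partial}{\partial v_j}F(\bx+v)|_{v=0}$. These translations keep every $x_n$ uniformly distributed, so they preserve $m$. Hence
\begin{equation}\label{eq.parts}
\int\partial_jF\,dm=0\qquad\text{whenever $F$ and $\partial_jF$ are continuous.}
\end{equation}
Termwise differentiation shows that $S$ has continuous derivatives up to order $r$ in this sense. The first derivatives form the $d\times u$ matrix
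\begin{equation}\label{eq.DS}
DS(\bx)=\sum_{n\ge1}C^{n-1}Df(x_n)E^{-n},
\end{equation}
which is jointly continuous in $(C,f,\bx)$ and linear in $f$. We write $DS_f$ when $f$ varies.

\subsection{The transversality condition}

\begin{definition}
An orbit $\bx\in\Sigma$ is \emph{stationary} for $\omega=(\xi,\eta)\ne0$ if $\xi+\eta DS(\bx)=0$. For $q\ge1$ let
\[
M(q)=M_f(q)=\max_{x\in\T^u,\ \omega\ne0}\#\{x_q:\ \bx\text{ is stationary for }\omega\text{ and }x_0=x\}.
\]
\end{definition}

Stationarity forces $\eta\ne0$. It says that $\omega$ annihilates the tangent space at $\pi(\bx)$ of the unstable manifold $v\mapsto\pi(\bx+v)$. Our transversality condition is inequality \eqref{eq.trans} below.

\begin{theorem}\label{thm.1}
Let $0\le s<r-(\frac{u+d}{2}+1)$, and suppose that
\begin{equation}\label{eq.trans}
2M(q)<\gamma_s^q\qquad\text{for some }q\ge1.
\end{equation}
Then $\mu_T$ has a density in $H^s(\T^u\times\R^d)$. Moreover, condition \eqref{eq.trans} is open in $(C,f)$.
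\end{theorem}

\begin{theorem}\label{thm.2}
For any $E$ and $C$ there are an integer $k$ and a residual set of $f\in C^r(\T^u,\R^d)$ such that $M_f(q)\le kq+1$ for all $q\ge1$.
\end{theorem}

\begin{remark}
Theorem \ref{thm.1} contains the criterion \cite[Theorem 1]{BB}, which assumes that a number $\tau(q)$ grows subexponentially. That number bounds how many inverse branches of $E^q$ fail to be transversal to a given one. For two branches to be transversal, the corresponding sums \eqref{eq.DS}, truncated at $n=q$, must differ by a matrix $A$ with $\min_{|\eta|=1}|\eta A|>3\theta^q\alpha_0$, where $\theta=\|C\|\|E^{-1}\|$ and $\alpha_0=\|f\|_{C^r}/(1-\|C\|)$. The tail of \eqref{eq.DS} has norm at most $\theta^q\alpha_0$. So two orbits with the same $x_0$ that are stationary for the same $\omega$ never follow transversal branches, and $M(q)\le\tau(q)$.
\end{remark}

\section{Description of the Fourier transform of $\mu_T$}\label{sec.fourier}

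For $\eta\in\R^d$ define a function on $\T^u$ by
\[
h_\eta(x)=\int e(\eta S(\bx))\,dm_x(\bx).
\]
Clearly $|h_\eta|\le1$. The Fourier transform of $\mu_T$ at $(\xi,\eta)\in\Z^u\times\R^d$ is
\[
\widehat\mu_T(\xi,\eta)=\int e(\xi x_0+\eta S(\bx))\,dm=\widehat{h_\eta}(\xi).
\]
Thus $\sum_\xi|\widehat\mu_T(\xi,\eta)|^2=\|h_\eta\|_2^2$, where $\|\cdot\|_2$ is the norm of $L^2(\T^u)$.

Fix $q\ge1$. For $\chi\in C^\infty(\T^u)$ and $\omega\in\Z^u\times\R^d$, consider the localized integral
\[
I_\chi(\omega)=\int\chi(x_q)\,e(\xi x_0+\eta S(\bx))\,dm.
\]
We need two facts about it.

\begin{lemma}\label{lem.phase}
Given $\chi$ and $\delta>0$, there is $K$ such that $|I_\chi(\omega)|\le K\langle\omega\rangle^{1-r}$ for every $\omega$ that satisfies
\begin{equation}\label{eq.nonstat}
|\xi+\eta DS(\bx)|\ge\delta|\omega|\qquad\text{whenever }x_q\in\supp\chi.
\end{equation}
\end{lemma}

\begin{proof}
As $I_\chi$ is bounded, we may assume $|\omega|\ge1$. Put $F=e(\xi x_0+\eta S)$ and $w=(\xi+\eta DS)/|\omega|$, so that $\partial_jF=-2\pi i|\omega|w_jF$. On the compact set $X=\{\bx:x_q\in\supp\chi\}$ we have $|w|\ge\delta$. For continuously differentiable $\psi$ supported in $X$, apply \eqref{eq.parts} to $\psi w_j|w|^{-2}F$ and sum over $j$. This gives
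\[
\int\psi F\,dm=\frac1{2\pi i|\omega|}\int(L\psi)F\,dm,\qquad
L\psi=\sum_{j=1}^u\partial_j\Big(\frac{\psi w_j}{|w|^2}\Big).
\]
Use this $r-1$ times, starting from $\psi=\chi(x_q)$. The function $w$ and its derivatives up to order $r-1$ are continuous and bounded independently of $\omega$. Hence $L^{r-1}\psi$ is bounded independently of $\omega$.
\end{proof}

\begin{lemma}\label{lem.parseval}
If $E^q$ is injective on $\supp\chi$, then
\[
\sum_{\xi\in\Z^u}|I_\chi(\xi,\eta)|^2=N^{-q}\,\|\chi\, h_{\eta C^q}\|_2^2 .
\]
\end{lemma}

\begin{proof}
We have $S(\bx)=S_q(x_q)+C^qS(x_q,x_{q+1},\dots)$, where $S_q(z)=\sum_{n=1}^qC^{n-1}f(E^{q-n}z)$. Conditioning on $x_q=z$, we get
\[
I_\chi(\xi,\eta)=\int_{\T^u} e(\xi E^qz)\,G(z)\,dz,\qquad G=\chi\, e(\eta S_q)\,h_{\eta C^q}.
\]
By the substitution $x=E^qz$, this is the $\xi$-th Fourier coefficient of the function that equals $N^{-q}G(z)$ at $E^qz$, for $z\in\supp\chi$, and vanishes elsewhere. The squared $L^2$ norm of that function is $N^{-q}\|G\|_2^2$. Now apply Parseval's identity.
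\end{proof}

Together these lemmas compare the frequency $\eta$ with the smaller frequency $\eta C^q$.

\begin{proposition}[Main Inequality]\label{prop.main}
For each $q\ge1$ there is $K(q)$ such that, for all $\eta\in\R^d$,
\begin{equation}\label{eq.main}
\|h_\eta\|_2^2\le\frac{2M(q)}{N^q}\,\|h_{\eta C^q}\|_2^2+K(q)\sum_{\xi\in\Z^u}\langle(\xi,\eta)\rangle^{2-2r}.
\end{equation}
\end{proposition}

\section{Proof of the Main Inequality}\label{sec.main}

By compactness, $M(q)$ also controls almost stationary orbits, even those of nearby maps.

\begin{lemma}\label{lem.compact}
Given $q$, there are $\delta\in(0,\frac12)$ and a neighbourhood $\mathcal V$ of $(C,f)$ with the following property. Let $p\in\T^u$, let $\omega\in\R^u\times\R^d$, and let $\tilde S$ be the function associated with a pair in $\mathcal V$. Then at most $M(q)$ points $z\in E^{-q}(p)$ admit an orbit $\bx$ with
\[
x_q\in B(z,\delta)\qquad\text{and}\qquad|\xi+\eta D\tilde S(\bx)|<\delta|\omega|.
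\]
In particular, $M(q)$ is upper semicontinuous in $(C,f)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples in which $\delta\to0$ and the pairs tend to $(C,f)$. Each consists of a point $p$, a vector $\omega$ that we may normalize to length one, $M(q)+1$ distinct points $z^i\in E^{-q}(p)$, and corresponding orbits $\bx^i$. Pass to a subsequence along which all these converge. The limit orbits are stationary for the limit of $\omega$, and they satisfy $x^i_q=z^i$ and $x_0^i=p$. The $z^i$ remain distinct in the limit, because their differences lie in the finite set $E^{-q}(0)\setminus\{0\}$. This contradicts the definition of $M(q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.main}]
Take $\delta$ from Lemma \ref{lem.compact}. Choose finitely many points $p\in\T^u$ and smooth real functions $\chi_p$, supported in $B(p,\delta)$, with $\sum_p\chi_p^2=1$. Splitting according to inverse branches, write
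\[
\chi_p\circ E^q=\sum_{z\in E^{-q}(p)}\chi_{p,z},\qquad\supp\chi_{p,z}\subset z+E^{-q}B(0,\delta)\subset B(z,\delta).
\]
Since $\delta<\frac12$, the map $E^q$ is injective on each of these supports, and for fixed $p$ they are disjoint. In particular $\sum_{p,z}\chi_{p,z}^2=1$. Since $x_0=E^qx_q$, we have
\[
\widehat{\chi_ph_\eta}(\xi)=\sum_zI_{\chi_{p,z}}(\omega),\qquad\omega=(\xi,\eta).
\]
By Lemma \ref{lem.compact}, condition \eqref{eq.nonstat} fails for at most $M(q)$ terms of this sum. Apply the Cauchy--Schwarz inequality to those terms and Lemma \ref{lem.phase} to the others:
\[
|\widehat{\chi_ph_\eta}(\xi)|^2\le2M(q)\sum_z|I_{\chi_{p,z}}(\omega)|^2+K(q)\langle\omega\rangle^{2-2r}.
\]
Now sum over $\xi$ and $p$. The left side gives $\sum_p\|\chi_ph_\eta\|_2^2=\|h_\eta\|_2^2$. On the right, Lemma \ref{lem.parseval} gives
\[
\sum_{p,z}\sum_\xi|I_{\chi_{p,z}}(\omega)|^2=N^{-q}\sum_{p,z}\|\chi_{p,z}h_{\eta C^q}\|_2^2=N^{-q}\|h_{\eta C^q}\|_2^2.\qedhere
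\]
\end{proof}

\section{Proof of Theorem \ref{thm.1}}\label{sec.thm1}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Condition \eqref{eq.trans} is open by Lemma \ref{lem.compact} and the continuity of $\gamma_s$ in $C$. Fix $q$ as in \eqref{eq.trans}. The upper bound on $s$ says exactly that
\[
K_0=\sum_{\xi\in\Z^u}\int_{\R^d}\langle\omega\rangle^{2s+2-2r}\,d\eta<\infty.
\]

We first treat the fibre direction. Let $J(R)=\int_{|\eta|\le R}|\eta|^{2s}\|h_\eta\|_2^2\,d\eta$, which is finite for $R<\infty$ because $|h_\eta|\le1$. Multiply \eqref{eq.main} by $|\eta|^{2s}$ and integrate over $|\eta|\le R$. In the first term on the right substitute $\eta'=\eta C^q$, for which
\[
|\eta'|\le R,\qquad|\eta|\le\|C^{-1}\|^q|\eta'|,\qquad d\eta=|\det C|^{-q}\,d\eta'.
\]
The result is
\[
J(R)\le2M(q)\gamma_s^{-q}\,J(R)+K(q)K_0.
\]
Since $2M(q)\gamma_s^{-q}<1$, this bounds $J(R)$ independently of $R$. Thus $J(\infty)<\infty$.

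Next let $\alpha=1+\max\|DS\|$. If $|\xi|\ge2\alpha|\eta|$, then $|\xi+\eta DS|\ge|\xi|/2\ge|\omega|/3$ on all of $\Sigma$, and Lemma \ref{lem.phase} with $\chi=1$ gives $|\widehat\mu_T(\omega)|\le K\langle\omega\rangle^{1-r}$. If $|\xi|<2\alpha|\eta|$, then $\langle\omega\rangle\le K(1+|\eta|)$. Therefore
\[
\sum_{\xi\in\Z^u}\int\langle\omega\rangle^{2s}|\widehat\mu_T(\omega)|^2\,d\eta
\le KK_0+K\int(1+|\eta|)^{2s}\|h_\eta\|_2^2\,d\eta<\infty.
\]
By Plancherel's theorem $\mu_T$ has a density in $L^2$, and the left side is the square of its $H^s$ norm.
\end{proof}

\section{Genericity}\label{sec.gen}

Put $\rho=\|C\|/\|E\|<1$, and fix an integer $k\ge1$ so large that
\begin{equation}\label{eq.k}
N\rho^{-(u+d)}\|C\|^{uk}<1.
\end{equation}
A \emph{configuration} is a tuple $c=(\eta,\bx^0,\dots,\bx^k)$, where $\eta\in\R^d$ is a unit vector and the orbits $\bx^i\in\Sigma$ have the same initial point $x_0$. Configurations form a compact metrizable space. To each one we attach the linear map
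\[
\Phi_c:C^r(\T^u,\R^d)\to(\R^u)^k,\qquad
\Phi_c(f)=\big(\eta DS_f(\bx^i)-\eta DS_f(\bx^0)\big)_{i=1}^k.
\]
The value $\Phi_c(f)$ is jointly continuous in $(c,f)$. Call $c$ \emph{regular} if $\Phi_c$ is onto. We show that a large value of $M_f(q)$ produces a regular solution $c$ of $\Phi_c(f)=0$, and then that for generic $f$ there is no such solution.

\begin{lemma}\label{lem.regular}
If $M_f(q)>kq+1$ for some $q\ge1$, then $\Phi_c(f)=0$ for some regular configuration $c$.
\end{lemma}

\begin{proof}
Take $kq+2$ orbits with the same $x_0$ and distinct $x_q$, all stationary for the same $(\xi,\eta)$, with $|\eta|=1$. As $E$ is injective on its periodic points, at most one of these orbits has $x_q$ periodic; discard it. For each remaining orbit there is $\ell\le q$ such that $x_n$ is periodic exactly when $n<\ell$. If $x_0$ is not periodic, $\ell$ is always $0$. Otherwise $\ell$ always lies in $\{1,\dots,q\}$. In both cases some $k+1$ of the orbits, say $\bx^0,\dots,\bx^k$, have the same $\ell$. Together with $\eta$ they form a configuration $c$ with $\Phi_c(f)=0$.

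Fix $i\in\{1,\dots,k\}$ and let $z=x^i_q$. We claim that
\begin{equation}\label{eq.once}
x^j_n=z\quad\text{only for }(j,n)=(i,q).
\end{equation}
Suppose $x^j_n=z$. If $\ell=0$, then $E^nz=E^qz=x_0$ is not periodic, so $n=q$. If $\ell\ge1$, consider the number of iterates that $z$ needs to reach a periodic point. It is $q-\ell+1\ge1$ when read along $\bx^i$, and $\max\{n-\ell+1,0\}$ when read along $\bx^j$. So again $n=q$. Finally $j=i$, since the points $x^j_q$ are distinct.

Let $A$ be a $d\times u$ matrix, and let $\beta\in C_c^\infty(\R^u)$ equal $1$ near $0$. For small $\varepsilon>0$ put $g_\varepsilon(z+v)=\beta(v/\varepsilon)Av$ near $z$, and $g_\varepsilon=0$ elsewhere. The derivatives $Dg_\varepsilon$ are uniformly bounded, equal $A$ at $z$, and tend to $0$ at every other point as $\varepsilon\to0$. By \eqref{eq.once} and dominated convergence in \eqref{eq.DS},
\[
\Phi_c(g_\varepsilon)\longrightarrow(0,\dots,0,\ \eta C^{q-1}AE^{-q},\ 0,\dots,0),
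\]
with the displayed entry in position $i$. Since $\eta C^{q-1}\ne0$, this entry ranges over all of $\R^u$ as $A$ varies. The image of $\Phi_c$ is a subspace of a finite-dimensional space, so it is closed and contains all these limits. As $i$ was arbitrary, $\Phi_c$ is onto.
\end{proof}

\begin{lemma}\label{lem.volume}
Every regular configuration $c_0$ has a compact neighbourhood $Q$ such that
\[
Z_Q=\{f:\ \Phi_c(f)=0\text{ for some }c\in Q\}
\]
is closed and has empty interior in $C^r(\T^u,\R^d)$.
\end{lemma}

\begin{proof}
Choose a subspace $V\subset C^r(\T^u,\R^d)$ on which $\Phi_{c_0}$ is an isomorphism onto $(\R^u)^k$, and identify $V$ with $\R^{uk}$. Choose $Q$ so that $|\det(\Phi_c|_V)|$ is bounded away from zero for $c\in Q$. The set $Z_Q$ is closed because $Q$ is compact. It suffices to show that, for each $f$, the set
\[
W=\{g\in V:\ \|g\|_{C^r}\le1,\ f+g\in Z_Q\}
\]
has zero volume in $V$. The constants below do not depend on the integer $n\ge1$ or on $g$.

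We cover $Q$ by small cells. Take a $\rho^n$-dense set of at most $K\rho^{-n(u+d)}$ pairs $(p,\eta_*)$ in the product of $\T^u$ with the unit sphere of $\R^d$. A cell is specified by one such pair and by points $z^0,\dots,z^k\in E^{-n}(p)$. It consists of the $c\in Q$ for which $|\eta-\eta_*|\le\rho^n$ and, for some $|v|\le\rho^n$, we have $x_n^i=z^i+E^{-n}v$ for all $i$. The cells cover $Q$, as one sees by writing $x_0=p+v$, and their number is at most
\[
K\rho^{-n(u+d)}N^{n(k+1)}.
\]
Within a cell, $\eta$ and each point $x^i_j$ with $j\le n$ vary by at most $2\rho^n$.

Let $g\in W$ and $F=f+g$. By \eqref{eq.DS},
\[
\eta DS_F(\bx^i)E^n=\sum_{j\ge1}\eta\,C^{j-1}DF(x^i_j)E^{n-j}.
\]
Since $F$ is bounded in $C^2$, the sum over $j\le n$ varies by at most $K\rho^n\|E\|^n=K\|C\|^n$ within a cell. The sum over $j>n$ has norm at most $K\|C\|^n$. Consequently, if $\Phi_{c'}(F)=0$ for one configuration $c'$ of a cell, then every $c$ in that cell satisfies
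\begin{equation}\label{eq.box}
\Phi_c(f)+\Phi_c(g)\in(\Omega_n)^k,\qquad\Omega_n=\{w\in\R^u:\ |wE^n|\le K\|C\|^n\}.
\end{equation}
The ellipsoid $\Omega_n$ has volume $KN^{-n}\|C\|^{nu}$. Fix one $c$ in each non-empty cell. By the choice of $Q$, the $g\in V$ that satisfy \eqref{eq.box} for this $c$ form a set of volume at most $K(N^{-n}\|C\|^{nu})^k$. These sets cover $W$, so
\[
\vol(W)\le K\rho^{-n(u+d)}N^{n(k+1)}\big(N^{-n}\|C\|^{nu}\big)^k
=K\big(N\rho^{-(u+d)}\|C\|^{uk}\big)^n.
\]
By \eqref{eq.k}, this tends to $0$ as $n\to\infty$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm.2}]
The space of configurations is second countable, so countably many of the neighbourhoods $Q$ from Lemma \ref{lem.volume} cover all regular configurations. The complement of the union of the corresponding sets $Z_Q$ is residual. By Lemma \ref{lem.regular}, every $f$ in it satisfies $M_f(q)\le kq+1$ for all $q$.
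\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Let $\mathcal U$ be the set of $f$ that satisfy \eqref{eq.trans}. By Theorem \ref{thm.1} it is open, and $\mu_T$ has a density in $H^s$ for $f\in\mathcal U$. Since $\gamma_s>1$, we have $2(kq+1)<\gamma_s^q$ for large $q$. So $\mathcal U$ contains the residual set of Theorem \ref{thm.2}, which is dense by Baire's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.B}]
Both hypotheses of Theorem \ref{thm.A} hold for all sufficiently small $s>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.C}]
The first assertion is Sobolev's embedding theorem. In particular the density is continuous, so it is positive on a non-empty open set. This set lies in $\supp\mu_T\subset\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGT} A. Avila, S. Gou\"ezel and M. Tsujii, \emph{Smoothness of solenoidal attractors}, Discrete Contin. Dyn. Syst. \textbf{15} (2006), 21--35.

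\bibitem{BB18} C. Bocker and R. Bortolotti, \emph{Higher-dimensional attractors with absolutely continuous invariant probability}, Nonlinearity \textbf{31} (2018); arXiv:1701.08342.

\bibitem{BB} C. Bocker and R. Bortolotti, \emph{Regularity of the density of SRB measures for solenoidal attractors}, arXiv:1905.08344 (2019).

\bibitem{BBC} C. Bocker, R. Bortolotti and A. Castro, \emph{Regularity and linear response formula of the SRB measures for solenoidal attractors}, Ergodic Theory Dynam. Systems (2024).

\bibitem{F} F. Faure, \emph{Semiclassical origin of the spectral gap for transfer operators of a partially expanding map}, Nonlinearity \textbf{24} (2011), 1473--1498.

\bibitem{GPU} D. Galli, E. Passaglia and A. Ulliana, \emph{Geometric properties of higher dimensional solenoidal attractors}, arXiv:2607.27089 (2026).

\bibitem{GL} S. Gou\"ezel and C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 189--217.

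\bibitem{LR} G. Leclerc and H. Ren, \emph{Fourier decay of SRB measures for skew products}, arXiv:2609.17743 (2026).

\bibitem{NTW} Y. Nakano, M. Tsujii and J. Wittsten, \emph{The partial captivity condition for U(1) extensions of expanding maps on the circle}, Nonlinearity \textbf{29} (2016); arXiv:1511.03817.

\bibitem{S} W. Shen, \emph{Hausdorff dimension of the graphs of the classical Weierstrass functions}, Math. Z. \textbf{289} (2018), 223--266.

\bibitem{T01} M. Tsujii, \emph{Fat solenoidal attractors}, Nonlinearity \textbf{14} (2001), 1011--1027.

\bibitem{T08} M. Tsujii, \emph{Decay of correlations in suspension semi-flows of angle-multiplying maps}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 291--317.

\end{thebibliography}

\end{document}
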